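\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\et}{\mathcal{E}(\T)}

\begin{document}

\title{A maximum principle and invertible extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A20, 47B40, 47A11}
\keywords{invertible extensions, subscalar operators, Bishop's property, weights}

\begin{abstract}
We give short proofs of two theorems of Badea and M\"uller. The first characterizes $\et$-subscalar operators by polynomial growth. The second provides a decomposable invertible extension under a Beurling-type condition. Both follow from one maximum principle for finite sequences of vectors, applied with two different weights. All the assertions about the spectrum and the geometry of the larger space are retained, and the growth bounds improve slightly. The general extension theorems for operators due to the same authors are recovered as well.
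\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preamble.}
If $T$ is the restriction of an invertible operator $S$, then
$$
\|S^{-n}\|^{-1}\|x\|\le\|T^nx\|\le\|S^n\|\,\|x\|\qquad(n\ge1).
$$
The extension problem goes in the other direction: starting from upper and lower bounds for the powers of $T$, one looks for an $S$ whose positive and negative powers obey bounds of the same kind. R.G.~Douglas \cite{Do} treated isometries. Earlier, R.~Arens \cite{Ar} had shown how to adjoin an inverse to a commutative Banach algebra. His bound for the powers of the inverse is a geometric sequence, which is in general too large for the purposes of local spectral theory.

\subsection{Motivation.}
C.~Badea and V.~M\"uller \cite{BM} (see also the announcement \cite{BMnote}) solved the extension problem for polynomial growth and for growth of Beurling type. This answered questions from \cite[Problem 6.1.15]{LN}, \cite{Di} and \cite{MMN}. Our purpose is to give a simpler proof of these results, \cite[Theorems 4.1 and 4.5]{BM}, which are Theorems \ref{subscalar} and \ref{beta} below.

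The proof in \cite{BM}, the only one we know of, has three stages. First, a space is built from equivalence classes in $X\times\Z$, after C.J.K.~Batty and S.B.~Yeates \cite{BY}, and its geometry is identified by a theorem of Hernandez. Next, the inequality which makes $X$ embed in this space is proved by iterating over a partition of the integers into blocks. The iteration leads to a condition, called $(*)_p$, involving the product of the minimum moduli of all the preceding blocks. Finally, these products must be dominated by a submultiplicative sequence of the right growth. This is done with a doubly exponential partition in the polynomial case, and with five claims built around binary expansions in the Beurling case.

We replace the iteration by an extremal argument. It is enough to look at one index, where a weighted sequence is largest, and to make one step forward from there. No partition and no product of minimum moduli appears, and the resulting estimate serves all exponents $p$ at once. In the polynomial case the weight is a power. In the Beurling case it is a product of decreasing factors, so it is automatically submultiplicative.

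For the first stage we use a known device, the quotient of Arens. It appears with weights in \cite[Theorem 2.1]{BM} for Banach algebras, and on $\ell_1(X)$ in the work of Batty and F.~Geyer \cite[Theorem 3.2]{BG}. A version on $\ell_p(X)$, corresponding to geometric weights, is due to Madani; see the account of B.H.~Haak and P.C.~Kunstmann \cite[Section 2]{HK}. From \cite{BM} we also take the reduction to an inequality for finite sequences, the telescoping identity (\ref{tel}), the idea of steps of quadratic length, and a renorming of Hilbert spaces. All of this is proved below. We quote only the classical facts (F1) and (F2) of Section~\ref{appl}, which are used in \cite{BM} too.

\subsection{Organization of the paper.}
Section 2 contains the maximum principle and Section 3 the quotient construction. The two weights are chosen in Sections 4.1 and 4.2, and this completes the proofs. Sections 4.3 and 4.4 are not needed for the two main results; they recover Theorems 4.7, 3.1 and 3.5 of \cite{BM}.

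\subsection{Notation and terminology.}
Banach spaces are complex and non-zero, and operators are linear and bounded.

{\bf Operators.} For $T\in B(X)$ we write $\sigma(T)$, $\sigma_{ap}(T)$ and $r(T)$ for the spectrum, the approximate point spectrum and the spectral radius. Put
$$
m(T)=\inf_{\|x\|=1}\|Tx\|,\qquad v_n=\max\{\|T^n\|,m(T^n)^{-1}\}\quad(n\ge0).
$$
Then $v_0=1\le v_n$ and $v_{i+j}\le v_iv_j$. All the $v_n$ are finite when $m(T)>0$. An \emph{extension} of $T$ is an operator $S\in B(Y)$ such that $S\pi=\pi T$ for some linear isometry $\pi:X\to Y$. The unit circle is denoted by $\T$.

{\bf Sequences.} A sequence $(c_j)_{j\ge1}$ is \emph{submultiplicative} if $0<c_{i+j}\le c_ic_j$ and $c_i>0$ for all $i,j\ge1$. A sequence of vectors is \emph{finite} if only finitely many of its terms are non-zero.

{\bf Spaces of class $SQ_p(X)$.} For $1\le p<\infty$ these are, up to isometry, the quotients of subspaces of ultraproducts of spaces $L_p(\mu,X)$. The spaces constructed here are quotients of $\ell_p(X)$, so they belong to this class by definition.

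\section{A maximum principle}

Let $T\in B(X)$. To a finite sequence $(a_j)_{j\ge0}$ in $X$ we always associate the vectors
$$
f_j=a_j-Ta_{j-1}\qquad(j\ge1).
$$
For $n\ge0$ and $k\ge1$ we have the telescoping identity
\begin{equation}\label{tel}
T^ka_n=a_{n+k}-\sum_{i=1}^kT^{k-i}f_{n+i}.
\end{equation}
The next lemma bounds $a_0$ in terms of the $f_j$.

\begin{lem}\label{max}
Suppose that $m(T)>0$. Let $(w_n)_{n\ge0}$ and $(c_j)_{j\ge1}$ be positive sequences, with $w_0=1$ and $(c_j)$ non-decreasing. Assume that for each $n\ge0$ there is an integer $k\ge1$ such that
\begin{equation}\label{step}
2v_kw_n\le w_{n+k}\quad\text{and}\quad 2v_kw_n(v_0+\dots+v_{k-1})\le c_{n+1}.
\end{equation}
Then every finite sequence $(a_j)$ in $X$ satisfies
$$
\|a_0\|\le\max_{j\ge1}c_j\|f_j\|.
$$
\end{lem}

\begin{proof}
Call the right-hand side $F$. Choose $n$ for which $\mu=w_n\|a_n\|$ is largest, and take $k$ as in (\ref{step}). Then $\|a_{n+k}\|\le\mu/w_{n+k}$ and $\|f_{n+i}\|\le F/c_{n+1}$ for $i\ge1$. By (\ref{tel}),
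$$
\mu\le v_kw_n\|T^ka_n\|
\le v_kw_n\Bigl(\frac{\mu}{w_{n+k}}+\frac{F}{c_{n+1}}\sum_{i=1}^kv_{k-i}\Bigr)
\le\frac\mu2+\frac F2 .
$$
Hence $\|a_0\|\le\mu\le F$.
\end{proof}

\section{Extensions to quotients of $\ell_p(X)$}

We now turn such an estimate into an invertible operator. Note that the conclusion of Lemma \ref{max} implies the hypothesis (\ref{hyp}) below, with $M=1$, for every $p$.

\begin{thm}\label{ext}
Let $T\in B(X)$, $1\le p<\infty$ and $M\ge1$, and let $(c_j)$ be submultiplicative. Suppose that
\begin{equation}\label{hyp}
\|a_0\|\le M\Bigl(\sum_{j\ge1}c_j^p\|f_j\|^p\Bigr)^{1/p}
\end{equation}
for all finite sequences $(a_j)$ in $X$. Then there are a quotient $Y$ of $\ell_p(X)$, an operator $\pi:X\to Y$ and an invertible $S\in B(Y)$ with $S\pi=\pi T$, such that:
\begin{itemize}
\item[(a)] $\|\pi x\|\le\|x\|\le2^{1-1/p}M\|\pi x\|$ for $x\in X$. In particular, $S$ is an extension of $T$ if $p=M=1$.
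\item[(b)] $\|S^j\|\le\|T^j\|$ and $\|S^{-j}\|\le c_j$ for $j\ge1$, and $\sigma(S)\subset\sigma(T)$.
\item[(c)] $\bigl\|\sum_{j=1}^nS^{-j}\pi y_j\bigr\|^p\le\sum_{j=1}^nc_j^p\|y_j\|^p$ for all $n\ge1$ and $y_j\in X$.
\item[(d)] If $r(T)\le1$ and $\inf_jc_j^{1/j}\le1$, then $\sigma(S)=\sigma_{ap}(T)=\sigma(T)\cap\T$.
\item[(e)] If $X$ is a Hilbert space and $p=2$, then $Y$ has an equivalent Hilbert space norm for which $S$ is an extension of $T$.
\end{itemize}
\end{thm}

\begin{proof}
{\bf The space.} Put $c_0=1$. Let $E$ be the space of sequences $a=(a_j)_{j\ge0}$ in $X$ for which $\|a\|_E^p=\sum_jc_j^p\|a_j\|^p$ is finite. It is isometric to $\ell_p(X)$. By submultiplicativity, the right shift $R$ on $E$ satisfies $\|R^j\|\le c_j$. An operator $A\in B(X)$ acts on $E$ coordinatewise, as an operator $\widehat A$ of the same norm. Let $J$ be the closure of the range of $I-R\widehat T$, and set
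$$
Y=E/J,\qquad\pi x=(x,0,0,\dots)+J.
$$

{\bf The operator.} Every operator commuting with $R\widehat T$ leaves $J$ invariant, and so induces an operator on $Y$ of no greater norm. Let $S$ be induced by $\widehat T$. Then $S\pi=\pi T$. Since $R\widehat T=\widehat TR$ induces the identity, $R$ induces an inverse of $S$. If $A=(T-\lambda)^{-1}$ exists, then $\widehat A$ induces an inverse of $S-\lambda$. This proves (b). The vector in (c) is the class of $(0,y_1,\dots,y_n,0,\dots)$, so (c) holds too.

{\bf The embedding.} Clearly $\|\pi x\|\le\|x\|$. For a finite sequence $a$, the element
$$
z=(x,0,0,\dots)-(I-R\widehat T)a=(x-a_0,-f_1,-f_2,\dots)
$$
satisfies, by (\ref{hyp}) and H\"older's inequality for two terms,
$$
\|x\|\le\|x-a_0\|+M\Bigl(\sum_{j\ge1}c_j^p\|f_j\|^p\Bigr)^{1/p}\le2^{1-1/p}M\|z\|_E.
$$
Finite sequences are dense in $E$, so the infimum of these numbers $\|z\|_E$ is $\|\pi x\|$. This proves (a).

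{\bf The spectrum.} Under the assumptions of (d), both $r(S)$ and $r(S^{-1})$ are at most $1$, so $\sigma(S)\subset\T$. Using (a), (b) and $r(T)\le1$, we get
$$
\sigma_{ap}(T)\subset\sigma(S)\subset\sigma(T)\cap\T\subset\partial\sigma(T)\subset\sigma_{ap}(T).
$$

{\bf Hilbert spaces.} Under the assumptions of (e), $Y$ is a Hilbert space and $\pi(X)$ is closed. For $x\in X$ and $y\perp\pi(X)$ put $|\pi x+y|^2=\|x\|^2+\|y\|^2$. This Hilbert space norm makes $\pi$ isometric, and by (a) it is equivalent to the original one.
\end{proof}

\section{Applications}\label{appl}

The growth conditions on $T$ are labelled as in \cite{BM}:
\begin{itemize}
\item[$(P(s))$] $v_n\le Cn^s$ for some $C$ and all $n\ge1$, where $s\ge0$;
\item[$(B)$] $\sum_{n\ge1}n^{-2}\log v_n<\infty$;
\item[$(E(s))$] $v_n\le Ce^{n^s}$ for some $C$ and all $n\ge1$, where $0<s<1$.
\end{itemize}
Each of them forces $m(T)>0$.

\subsection{$\et$-subscalar operators}
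An operator $S\in B(Y)$ is \emph{$\et$-scalar} if some continuous unital homomorphism $C^\infty(\T)\to B(Y)$ sends the function $z$ to $S$. The \emph{$\et$-subscalar} operators are those similar to a restriction of such an $S$ to a closed invariant subspace. We need the following fact from \cite{CF}.
\begin{itemize}
\item[(F1)] $S$ is $\et$-scalar if and only if it is invertible and $\|S^n\|$, $n\in\Z$, is bounded by a polynomial in $|n|$.
\end{itemize}

\begin{thm}[Badea--M\"uller]\label{subscalar}
(1) The $\et$-subscalar operators are exactly the operators satisfying $(P(s))$ for some $s\ge0$. If $T\in B(X)$ is one of them and $1\le p<\infty$, then $T$ is similar to a restriction of an invertible $\et$-scalar operator $S$ which acts on a quotient of $\ell_p(X)$ and has $\sigma(S)=\sigma_{ap}(T)$. When $p=1$, this $S$ is an extension of $T$.

(2) A Hilbert space operator $T$ satisfying $(P(s))$ has an $\et$-scalar extension $S$ on a Hilbert space, with $\sigma(S)=\sigma_{ap}(T)$.
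\end{thm}

\begin{proof}
If $T$ is similar to a restriction of an invertible operator $S$, then $v_n$ is at most a constant times $\max\{\|S^n\|,\|S^{-n}\|\}$. So the growth condition is necessary, by (F1).

Conversely, let $v_n\le Cn^s$ for $n\ge1$. Then $C\ge1$, and we may assume that $s>0$. Fix an integer $K\ge4$ with $K^s\ge2C$, and put
$$
w_n=(n+1)^{2s},\qquad c_j=C(Kj^2)^{3s+1}.
$$
The sequence $(c_j)$ is increasing, and it is submultiplicative because $(i+j)^2\le4i^2j^2$. Given $n\ge0$, take $k=K(n+1)^2$. Then
$$
2v_kw_n\le K^sk^s(n+1)^{2s}=k^{2s}\le w_{n+k}
$$
and
$$
2v_kw_n(v_0+\dots+v_{k-1})\le k^{2s}\cdot Ck^{s+1}=c_{n+1}.
$$
By Lemma \ref{max}, Theorem \ref{ext} applies with $M=1$ and any $p$. The operator $S$ is $\et$-scalar by (b) and (F1). The remaining assertions are (a), (d) and (e).
\end{proof}

\begin{rmk}
For $s>0$ we have obtained $\|S^{-n}\|=O(n^{6s+2})$. The exponent in \cite{BM} is $6s+3+\varepsilon$ in general and $6s+\varepsilon$ for $p=1$.

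The second of these can also be lowered. Replace $v_0+\dots+v_{k-1}$ in (\ref{step}) by $\max_{i<k}v_i$. The proof of Lemma \ref{max} then gives $\|a_0\|\le\sum_jc_j\|f_j\|$, which is (\ref{hyp}) for $p=M=1$. Take $w_n=(n+1)^{(1+\sqrt2)s}$ and $k=\lceil K(n+1)^{1+1/\sqrt2}\rceil$. Then $2v_kw_n\le k^{(1+\sqrt2)s}\le w_{n+k}$, and we only need $c_{n+1}\ge Ck^{(2+\sqrt2)s}$. So $c_j=Dj^{(3+2\sqrt2)s}$ will do, for a large constant $D$. Thus the optimal Banach space exponent asked for in \cite[Problem 4.3]{BM} is at most $(3+2\sqrt2)s<6s$ when $s>0$.
\end{rmk}

\subsection{Operators with Bishop's property $(\beta)$}
Property $(\beta)$ for $T\in B(X)$ means that, for each open $U\subset\C$, multiplication by $T-z$ is one-to-one with closed range on the Fr\'echet space of holomorphic functions $U\to X$. We need the following facts; see \cite[5.3.2]{CF} and \cite[Section 1.2]{LN}.
\begin{itemize}
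\item[(F2)] An invertible operator $S$ such that
\begin{equation}\label{nqa}
\sum_{n\in\Z}\frac{\log\|S^n\|}{1+n^2}<\infty
\end{equation}
is decomposable. Restrictions of decomposable operators to closed invariant subspaces have property $(\beta)$.
\end{itemize}

\begin{thm}[Badea--M\"uller]\label{beta}
Every $T\in B(X)$ satisfying $(B)$ has an invertible extension $S$ which satisfies (\ref{nqa}) and $\sigma(S)=\sigma_{ap}(T)=\sigma(T)\cap\T$. Consequently $T$ has property $(\beta)$. If $T$ acts on a Hilbert space, then $S$ may be taken to act on a Hilbert space.
\end{thm}

\begin{proof}
{\bf The weight.} For integers $t,n,j\ge1$ put
$$
\delta_t=\min_{1\le k\le(t+1)/2}(2v_k)^{1/k},\qquad
w_n=\delta_1\delta_2\cdots\delta_n,\qquad c_j=2jw_j^3,
$$
and let $w_0=1$. Since $\delta_1\ge\delta_2\ge\dots>1$, the sequence $(w_n)$ is increasing and submultiplicative. Hence so is $(c_j)$. Also $v_n\le w_n$, by induction: if $k$ attains the minimum defining $\delta_n$, then $k\le n$ and
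$$
v_n\le v_{n-k}v_k\le w_{n-k}\delta_n^k\le w_n.
$$

{\bf The step.} Given $n\ge0$, let $k\le n+1$ attain the minimum defining $\delta_{2n+1}$. Then
$$
2v_kw_n=\delta_{2n+1}^kw_n\le w_{n+k}
$$
and
$$
2v_kw_n(v_0+\dots+v_{k-1})\le2(n+1)w_{n+1}^3=c_{n+1}.
$$
By Lemma \ref{max}, Theorem \ref{ext} applies with $M=1$ and any $p$.

{\bf The growth.} We have $\delta_{2k-1}=\delta_{2k}\le(2v_k)^{1/k}$ and $\sum_{n\ge t}n^{-2}\le2/t$. Changing the order of summation, we find
$$
\sum_{n\ge1}\frac{\log w_n}{n^2}\le2\sum_{t\ge1}\frac{\log\delta_t}{t}
\le4\sum_{k\ge1}\frac{\log(2v_k)}{k^2}<\infty.
$$
Thus $\sum_jj^{-2}\log c_j<\infty$. This forces $\inf_jc_j^{1/j}=1$, and then $r(T)\le1$ because $\|T^j\|\le c_j$. Now (b) gives (\ref{nqa}) and (d) gives the spectrum. To obtain an extension, take $p=1$ and use (a), or in the Hilbert space case take $p=2$ and use (e). Property $(\beta)$ follows from (F2).
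\end{proof}

The sequence $(\log w_n)$ is a concave majorant of $(\log v_n)$. The existence of concave majorants which preserve a condition of type $(B)$ is classical and goes back to Beurling; see \cite[Section 1.2]{Bj}. The advantage of the formula above is that the index attaining the minimum is also the step required in (\ref{step}).

\subsection{Condition $(E(s))$}
The same weight yields \cite[Theorem 4.7]{BM}.

\begin{cor}
If $T$ satisfies $(E(s))$, then the extensions constructed in Theorem \ref{beta} satisfy $\log\|S^{\pm n}\|=O(n^s)$. In particular, they satisfy $(E(s'))$ whenever $s<s'<1$.
\end{cor}

\begin{proof}
We have $\log w_n\le2\sum_{k\le n}k^{-1}\log(2v_k)=O(n^s)$. Therefore $\log c_n=O(n^s)$.
\end{proof}

\subsection{General sequences}
Theorems 3.1 and 3.5 of \cite{BM} have not been used. They can be stated together as follows, and they too are quick consequences of (\ref{tel}) and Theorem \ref{ext}.

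\begin{thm}[Badea--M\"uller]
Let $T\in B(X)$, $1\le p<\infty$ and $M\ge1$, and let $(c_j)$ be submultiplicative.

(1) The conclusions of Theorem \ref{ext} hold if, for all $n\ge1$ and $x,y_j\in X$,
\begin{equation}\label{impl}
T^nx=\sum_{j=1}^nT^{n-j}y_j\quad\Longrightarrow\quad
\|x\|^p\le M^p\sum_{j=1}^nc_j^p\|y_j\|^p.
\end{equation}
Conversely, (\ref{impl}) holds if there are a Banach space $Y$, an operator $\pi:X\to Y$ with $\|x\|\le M\|\pi x\|$, and an invertible $S\in B(Y)$ satisfying $S\pi=\pi T$ and (c).

(2) Let $m(T)>0$ and let $0=k_0<k_1<\cdots$ be integers, with differences $l_n=k_n-k_{n-1}$. The conclusions of Theorem \ref{ext} hold with $M=1$ if
$$
(*)_p\qquad c_j\ge\frac{(2^nl_n)^{1-1/p}\,\|T^{k_n-j}\|}{m(T^{l_1})\cdots m(T^{l_n})}
\qquad(n\ge1,\ k_{n-1}<j\le k_n).
$$
\end{thm}

\begin{proof}
(1) For a finite sequence $(a_j)$ and large $n$, identity (\ref{tel}) reads $T^n(-a_0)=\sum_{j=1}^nT^{n-j}f_j$. So (\ref{impl}) implies (\ref{hyp}). For the converse, the equality in (\ref{impl}) gives $\pi x=\sum_jS^{-j}\pi y_j$, and we apply (c).

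(2) Put $u_0=1$ and $u_n=u_{n-1}/m(T^{l_n})$. Put $\theta_j=(2^nl_n)^{-1}$ for $k_{n-1}<j\le k_n$, so that $\sum_j\theta_j=1$. For a finite sequence $(a_j)$, identity (\ref{tel}) and $(*)_p$ give
$$
u_{n-1}\|a_{k_{n-1}}\|-u_n\|a_{k_n}\|\le\sum_{k_{n-1}<j\le k_n}\theta_j^{1-1/p}c_j\|f_j\|.
$$
Summing over $n\ge1$ and applying H\"older's inequality, we obtain (\ref{hyp}) with $M=1$.
\end{proof}

\begin{thebibliography}{MMN}

\bibitem[Ar]{Ar} Arens, R. Inverse-producing extensions of normed algebras,
{\sl Trans. Amer. Math. Soc.} 88 (1958), 536--548.

\bibitem[BM1]{BMnote} Badea, C.; M\"uller, V. Invertible extensions and growth conditions,
{\sl C. R. Math. Acad. Sci. Paris} 339 (2004), 21--26.

\bibitem[BM2]{BM} Badea, C.; M\"uller, V. Growth conditions and inverse producing extensions,
{\sl J. Operator Theory} 54 (2005), 415--439. Statements are numbered as in arXiv:math/0512321.

\bibitem[BG]{BG} Batty, C.J.K.; Geyer, F. Lower bounds for unbounded operators and semigroups, arXiv:1612.07554.

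\bibitem[BY]{BY} Batty, C.J.K.; Yeates, S.B. Extensions of semigroups of operators,
{\sl J. Operator Theory} 46 (2001), 139--157.

\bibitem[Bj]{Bj} Bj\"orck, G. Linear partial differential operators and generalized distributions,
{\sl Ark. Mat.} 6 (1966), 351--407.

\bibitem[CF]{CF} Colojoar\u{a}, I.; Foia\c{s}, C.
{\sl Theory of generalized spectral operators}, Gordon and Breach, New York, 1968.

\bibitem[Di]{Di} Didas, M. $\mathcal{E}(\T^n)$-subscalar $n$-tuples and the Ces\`aro operator on $H^p$,
{\sl Ann. Univ. Sarav. Ser. Math.} 10 (2000), 284--335.

\bibitem[Do]{Do} Douglas, R.G. On extending commutative semigroups of isometries,
{\sl Bull. London Math. Soc.} 1 (1969), 157--159.

\bibitem[HK]{HK} Haak, B.H.; Kunstmann, P.C. $H^\infty$-functional calculus for generators of semigroups that admit lower bounds, arXiv:2604.24296.

\bibitem[LN]{LN} Laursen, K.B.; Neumann, M.M.
{\sl An introduction to local spectral theory}, Oxford University Press, New York, 2000.

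\bibitem[MMN]{MMN} Miller, T.L.; Miller, V.; Neumann, M.M. Growth conditions and decomposable extensions,
{\sl Contemp. Math.} 321 (2003), 197--205.

\end{thebibliography}
\end{document}
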